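\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\title{Real monopole classes and Einstein metrics on spin four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that infinitely many closed spin topological four-manifolds, all
satisfying the strict Hitchin--Thorpe inequality, have both a smooth structure
with an Einstein metric and infinitely many smooth structures without one. The
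latter are irreducible, and none of their finite coverings admits an Einstein
metric. The fundamental groups of the examples are surface groups. The
obstruction comes from real monopoles on double coverings.
\end{abstract}

\maketitle

\section{Introduction}

The existence of an Einstein metric on a closed four-manifold depends on the
smooth structure. For the $K3$ surface this follows from the equality case of
the Hitchin--Thorpe inequality $2e\geq 3|\sigma|$ between the Euler
characteristic and the signature. Kotschick~\cite{K1} found the first
homeomorphic pairs, one Einstein and one not, for which this inequality is
strict. There are infinitely many such pairs, but they are obtained by blowing
up, so they are not spin.

Spin examples are much harder to find. Ishida--LeBrun~\cite{IL1} obstructed
Einstein metrics on certain spin connected sums, and Kotschick~\cite{K2} then
showed that $3K3\#4(S^2\times S^2)$ has one smooth structure with an Einstein
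metric and infinitely many without; compare the recent survey~\cite{L3}. The
obstruction is the inequality $2e+3\sigma\geq 8d$, where $d$ is the expected
dimension of the moduli space of a monopole class. The monopole classes come
from Bauer's connected sum theorem~\cite{B}, which only provides $d\leq 3$. By
the Noether inequality, this method can therefore reach only finitely many
homeomorphism types of simply connected K\"ahler--Einstein surfaces. Moreover,
the smooth structures it produces are reducible, and it is suggested
in~\cite{K2} that reducibility is what lies behind the obstructions derived from
the monopole equations.

In this paper we give infinitely many spin examples, in which the smooth
structures without Einstein metrics are irreducible. Let $\Sigma_g$ be the
closed oriented surface of genus $g$, and consider the topological manifolds
\begin{equation}\label{eq:M}
M_{g,k}=(S^2\times\Sigma_g)\ \#\ 2k\,K3\ \#\ 6(g+k-1)(S^2\times S^2)\ .
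\end{equation}
Our main result, Theorem~\ref{t:main}, says that for all $k\geq1$ and $g>1000k$
the manifold $M_{g,k}$ has a smooth structure with a K\"ahler--Einstein metric,
and infinitely many irreducible smooth structures for which no finite covering
admits an Einstein metric. To our knowledge, this is the first infinite family
of spin homeomorphism types on which the existence of an Einstein metric is
known to depend on the smooth structure.

Unlike the example in~\cite{K2}, these manifolds are not simply connected, and
the proof makes essential use of the fundamental group. We do not settle whether
there are infinitely many simply connected examples.

Spin manifolds with large fundamental groups and without Einstein metrics have
been constructed before, by forming connected sums with copies of
$S^1\times S^3$; see~\cite{dR,IL2}. The work closest to ours is that of
Nakamura~\cite{N2} and Ishida--Matsuo--Nakamura~\cite{IMN}. They observed that
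$S^2\times\Sigma_g$ has no second cohomology with coefficients in a non-trivial
flat line bundle, and used $\mathrm{Pin}^-(2)$-monopoles to obstruct Einstein
metrics on connected sums with this manifold. We use their observation, but
form sums along circles instead. This leads to irreducible manifolds, and to an
obstruction that persists in all finite coverings. The necessary gauge theory
is developed in Section~\ref{s:real}.

The K\"ahler--Einstein surfaces we need lie just outside the range of LeBrun's
curvature estimate~\cite{L1}. In Section~\ref{s:Einstein} we show that the
constant in this estimate is not optimal for Einstein metrics, and derive our
obstruction. In Section~\ref{s:exotic} we construct the examples and determine
their homeomorphism types. Irreducibility is proved in Section~\ref{s:irred}.

\section{Real monopole classes}\label{s:real}

Let $N$ be a closed oriented smooth four-manifold, and let
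$\ell\in H^1(N;\Z_2)$ be non-zero on every component. It defines a double
covering $\tilde N\to N$ with deck transformation $\iota$, and a local system
$\Z_\ell$. We write $H^*(N;\ell)$ for the cohomology with coefficients in
$\Z_\ell\otimes\R$, which is the anti-invariant part of $H^*(\tilde N;\R)$, and
$b_1^\ell$, $b_+^\ell$ for the corresponding Betti numbers. The twisted Euler
characteristic and signature equal the ordinary ones, and $H^0(N;\ell)=0$. Thus
\begin{equation}\label{eq:betti}
b_+^\ell-b_1^\ell=\tfrac12\left(e(N)+\sigma(N)\right)\ .
\end{equation}

A {\it real $\Spc$-structure} $\fs$ for $(N,\ell)$ is a $\Spc$-structure on
$\tilde N$ together with an antilinear isometric involution of the spin bundles
$V_\pm$ which covers $\iota$ and is compatible with Clifford multiplication.
If such structures exist, they form a torsor over $H^2(N;\Z_\ell)$. Connections
and spinors preserved by the involution are called real. The differences of
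real connections are the anti-invariant imaginary one-forms. For this formalism
see~\cite{TW,N2,Ba}.

Choose a metric on $N$, a real connection $A_0$ on the determinant bundle, an
anti-invariant imaginary self-dual form $\eta$, and closed anti-invariant
three-forms $\beta_j$ representing a basis of $H^3(N;\ell)$. Put
$h(a)=(\int a\wedge\beta_j)_j$. On real pairs $v=(a,\Phi)$ we consider the map
$$
\mu(v)=\left(D_{A_0+a}\Phi,\ F^+_{A_0+a}-\sigma(\Phi,\Phi)-\eta,\ d^*a,\ h(a)\right)
$$
from $L^2_3$ to $L^2_2$. The operator $(d^+,d^*,h)$ is injective, with cokernel
of dimension $b_+^\ell$. Hence $\mu$ is a compact perturbation of a linear
Fredholm operator $L$ of index
\begin{equation}\label{eq:ind}
\ind(\fs)=\tfrac18\left(c^2-\sigma(\tilde N)\right)-b_+^\ell\ ,
\qquad c=c_1(\fs)\in H^2(\tilde N;\Z)\ .
\end{equation}
The usual a priori estimates bound the zero set of $\mu$, uniformly along
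paths of choices. If $\ind(\fs)=0$, then $\mu$ has a Leray--Schauder degree,
whose absolute value $\deg(\fs)$ is independent of the choices. It is
multiplicative for disjoint unions. This is a version of the degree introduced
by Miyazawa~\cite{Mi} and studied by Baraglia~\cite{Ba}.

\begin{defn}
A {\it real basic class} of $(N,\ell)$ is the class $c_1(\fs)$ of a real
$\Spc$-structure with $\ind(\fs)=0$ and $\deg(\fs)\neq0$.
\end{defn}

For such a class the unperturbed monopole equations on $\tilde N$ have a
solution for every metric pulled back from $N$. Its square is fixed
by~\eqref{eq:ind}. Witten's bound~\cite{Wi} for the self-dual curvature of a
solution, applied to one such metric, therefore shows that $(N,\ell)$ has only
finitely many real basic classes.

We need to know the degree in two cases.

\begin{lem}\label{l:psc}
Let $N$ be $S^1\times S^3$ or $S^2\times\Sigma_g$, and let $\ell\neq0$. Then
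$H^2(N;\ell)=0$, and there is a real $\Spc$-structure of index zero and degree one.
\end{lem}
\begin{proof}
The first claim follows from the K\"unneth formula. The class $\ell$ lifts to
$H^1(N;\Z_4)$. This gives a flat complex line bundle on $\tilde N$ with an
antilinear lift of $\iota$ whose square is $-1$. Its tensor product with the
quaternionic spin bundles pulled back from $N$ is a real $\Spc$-structure with a
flat real connection $A_0$. Take $\eta=0$ and a metric of positive scalar
curvature. By the Weitzenb\"ock formula, the origin is the only zero of $\mu$,
and the Dirac operator of $A_0$ is invertible. As $b_+^\ell=0$, the
linearization of $\mu$ at the origin is an isomorphism.
\end{proof}

The next lemma is the real form of Taubes's theorem, due in essence to
Nakamura~\cite{N3}; see also~\cite{Ba}.

\begin{lem}\label{l:sympl}
Suppose that $N$ is connected, $b_1^\ell=0$ and $e(N)+\sigma(N)\equiv0\pmod4$.
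If $\tilde N$ has a symplectic form $\omega$ with $\iota^*\omega=-\omega$, then
its canonical $\Spc$-structure is real, of index zero and degree two.
\end{lem}
\begin{proof}
Choose a compatible almost complex structure which is reversed by $\iota$. Then
$\alpha\mapsto\overline{\iota^*\alpha}$ is a real structure on
$V_+\oplus V_-=\Lambda^{0,*}$. The index of the Dirac operator is
$\frac12(e(N)+\sigma(N))$. This is even, and equal to $b_+^\ell$
by~\eqref{eq:betti}.

Taubes~\cite{T} proved that, for $\eta$ equal to $F_{A_0}^+$ plus a suitable
large multiple of $i\omega$, there is a single gauge equivalence class of
solutions, and that it is non-degenerate. It is represented by $(A_0,\Phi_0)$,
where $A_0$ is his canonical connection and $\Phi_0$ is a positive constant in
$\Lambda^{0,0}$. All these data are real. A gauge transformation $u$ taking
$\Phi_0$ to a real spinor satisfies $\iota^*u=\bar u$. If it also respects the
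condition $d^*a=0$, then $u^{-1}du$ is harmonic and anti-invariant, so $u=\pm1$.
Thus $\mu$ has exactly the two zeros $(0,\pm\Phi_0)$. By non-degeneracy, an
element in the kernel of the linearization is an infinitesimal real gauge
transformation, and it vanishes because $H^0(N;\ell)=0$. So both zeros are
regular. They are exchanged by the symmetry $\Phi\mapsto-\Phi$, and have the same
sign because the Dirac operator has even index.
\end{proof}

Given embedded circles $\gamma_j\subset N_j$, $j=1,2$, the {\it sum along these
circles} is formed by removing tubular neighbourhoods and gluing the resulting
boundaries $S^1\times S^2$. The proof of the following formula uses Bauer's
device of permuting necks~\cite{B}. Product formulae for other gluing operations
can be found in~\cite{N2,Mi,Ba}.

\begin{prop}\label{p:sum}
Let $\fs_j$ be real $\Spc$-structures of index zero for $(N_j,\ell_j)$, and
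suppose that $\ell_j(\gamma_j)\neq0$ for $j=1,2$. On the sum $N$ along the
$\gamma_j$ they glue to a real $\Spc$-structure $\fs$ of index zero, with
$\deg(\fs)=\deg(\fs_1)\deg(\fs_2)$. The number $b_+^\ell$ is additive.
\end{prop}
\begin{proof}
On $Y=S^1\times S^2$ we have $H^*(Y;\ell)=0$ and $H^2(Y;\Z_\ell)=0$. Therefore
twisted cohomology is additive, and there is only one real $\Spc$-structure on
$\R\times Y$. It has a flat real connection, unique up to gauge.

Consider $P=N_1\sqcup N_2\sqcup(S^1\times S^3)$, with a neck $[-T,T]\times Y$ in
each component, splitting off a copy of $S^1\times D^3$. Cutting the three
necks and regluing them by a cyclic permutation gives
$P'=N\sqcup(S^1\times S^3)\sqcup(S^1\times S^3)$. By Lemma~\ref{l:psc} it
suffices to show that the maps $\mu$ and $\mu'$ of $P$ and $P'$ have the same
index and degree. We take the standard product metric and the flat connection on
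the necks, $\eta=0$, and forms $\beta_j$ supported off the necks.

Constants below are independent of $T$. On the cylinder, the Dirac operator
and $(d^+,d^*)$ both have the form $\partial_t+B$, with $B$ self-adjoint. In
both cases $B$ is invertible, because $Y$ has positive scalar curvature and no
twisted cohomology. Hence $L$ is invertible on $\R\times Y$. On each piece of
$P$, completed by a cylindrical end, $(d^+,d^*,h)$ has closed range. It is
injective there, because $L^2$ harmonic forms inject into cohomology~\cite{APS}.
A partition of unity now gives, on both $P$ and $P'$ and for large $T$,
\begin{equation}\label{eq:lin}
\|a\|_{L^2_m}\leq C\,\|(d^+a,d^*a,h(a))\|_{L^2_{m-1}}\ ,\qquad m=1,2,3\ .
\end{equation}

Choose a path in $SO(3)$, parametrized by $t$, which is the identity for
$t\leq-T/4$, is the cyclic permutation for $t\geq T/4$, and has derivatives of
size $O(1/T)$. Acting on the three necks, it identifies sections over $P$ with
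sections over $P'$. After this identification set $\mu_s=(1-s)\mu+s\mu'$. These
maps are compact perturbations of the same operator $L$, so the indices agree.
They coincide outside the zone $|t|\leq T/4$. Inside this zone $\mu_s(v)$ is the
sum of $Lv$, a linear term of order zero and size $O(1/T)$, and a pointwise
quadratic term with bounded coefficients.

Write $\|v\|$ for the $L^2_3$ norm, and $\|v\|_0$ for the $L^2_3$ norm over
$|t|\leq T/2$. Suppose that either
\begin{enumerate}
\item[(i)] $v$ is a zero of $\mu$ or of $\mu'$, or
\item[(ii)] $v$ is a zero of some $\mu_s$, and $\|v\|_0\leq1$.
\end{enumerate}
The monopole equations hold everywhere in case (i), and outside the zone in case
(ii). The maximum principle gives $|\Phi|\leq C$. Since the necks have positive
scalar curvature, it also shows that $|\Phi|$ decays exponentially away from the
ends of each neck segment on which the equations hold. Thus $\Phi$ is bounded in
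$L^2$, and~\eqref{eq:lin} bounds $a$ in $L^2_1$. The usual bootstrap gives
$\|v\|\leq C_0$; in case (ii) the terms coming from the zone are bounded by
assumption. By elliptic estimates the derivatives of $\Phi$ decay exponentially
on the same segments. The equation $(\partial_t+B)a=\sigma(\Phi,\Phi)$ then
implies the same for $a$.

In case (i) it follows that $\|v\|_0\to0$ as $T\to\infty$. In case (ii) the norm
of $v$ over $T/2\leq|t|\leq T/2+1$ tends to zero. Cutting $v$ off in these bands
and inverting $L$ on the cylinder, we find
$$
\|v\|_0\leq C_1\left(\|v\|_0^2+T^{-1}\|v\|_0\right)+o(1)\ .
$$
Fix $0<\epsilon<\min(1,1/4C_1)$. For large $T$, the open set
$\{\|v\|<C_0+1,\ \|v\|_0<\epsilon\}$ contains all zeros of $\mu$ and $\mu'$, and no
$\mu_s$ vanishes on its boundary. Hence the degrees agree.
\end{proof}

\section{Monopoles on Einstein manifolds}\label{s:Einstein}

LeBrun's estimate~\cite{L1} implies $c^2\leq\frac32(2e+3\sigma)$ for a monopole
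class $c$ on an Einstein manifold. This is the inequality $2e+3\sigma\geq8d$
of~\cite{K2}. We need a constant smaller than $\frac32$. Any such constant would
do, and we make no attempt to optimize it. The additional input is an integration
by parts against the Weyl tensor, like the one used for almost K\"ahler metrics
in~\cite{L2}.

\begin{thm}\label{t:est}
Let $N$ be a closed connected oriented Einstein four-manifold. If the monopole
equations for the Einstein metric have a solution for a $\Spc$-structure with
Chern class $c$, then
$$
c^2\leq\left(\frac32-\frac1{2000}\right)\left(2e(N)+3\sigma(N)\right)\ .
$$
\end{thm}
\begin{proof}
If the solution $(A,\Phi)$ is reducible, then $c^2\leq0$ and the claim follows
from the Hitchin--Thorpe inequality. Otherwise the scalar curvature is negative,
and we scale so that the Ricci curvature is $-3$. Integrals and $L^2$ norms are
taken with respect to the volume form normalized to have total mass one.
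Repeated indices are summed.

Let $\omega^1,\omega^2,\omega^3$ be a local orthogonal frame of $\Lambda^+$ with
$|\omega^a|^2=2$. We use it to identify $\Lambda^+$ with Euclidean $\R^3$, the
$\omega^a$ becoming unit vectors, and treat $\Lambda^-$ in the same way. Clifford
multiplication by $\omega^a$ on $V_+$ is $-2i\tau_a$, where the $\tau_a$ are
Pauli matrices. Put
$$
\psi_a=\langle\tau_a\Phi,\Phi\rangle\ ,\qquad\rho=|\Phi|^2=|\psi|\ ,\qquad
\Omega=\psi_a\omega^a\ .
$$
After multiplying $\Phi$ by a constant, the curvature equation is
$F_A^+=i\Omega$. Let $G\in\R^3$ correspond to $-iF_A^-$, and let $W$ be the
self-dual Weyl tensor, a trace-free symmetric $3\times3$ matrix. The Chern--Weil
formulae give
\begin{equation}\label{eq:ratio}
\frac{c^2}{2e+3\sigma}=\frac32-\frac{\delta}{3+\|W\|^2}\ ,\qquad
\delta=\int\tfrac32\left(3+|W|^2\right)-\rho^2+|G|^2\ .
\end{equation}
As the metric is Einstein, the curvature of $V_+$ is
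$$
R_{jk}=\tfrac12(F_A)_{jk}+R^0_{jk}\ ,\qquad
R^0_{jk}=-\tfrac i2(1-W)_{ab}\,\omega^a_{jk}\tau_b\ .
$$
Here $R^0$ is self-dual, and so is divergence-free by the Bianchi identity.

Set $\Psi=\nabla_A\Phi$, $f=|\Psi|^2$ and $\xi=\langle\Psi,\Phi\rangle$, so that
$d\rho=2\re\xi$. The Weitzenb\"ock formula reads
$\nabla_A^*\nabla_A\Phi=(3-\rho)\Phi$. Hence
\begin{equation}\label{eq:W}
\dv\re\xi=f-\rho(3-\rho)\ ,\qquad\rho\leq3\ ,\qquad
\int f=\int\rho(3-\rho)\leq\tfrac94\ .
\end{equation}
Define $(\lambda_a\Psi)_j=-i\omega^a_{jk}\Psi_k$. The $\lambda_a$ are Pauli
matrices acting on the first factor of $T^*N\otimes V_+$, and the Dirac equation
says $\lambda_a\tau_a\Psi=\Psi$. In other words, $\Psi$ lies in
$\C^2\otimes S^2\C^2=\C^2\otimes\C^3$, the subspace symmetric in the two factors
on which the $\lambda_a$ and $\tau_a$ act. On this subspace
$\langle\lambda_a\Psi,\Psi\rangle=\langle\tau_a\Psi,\Psi\rangle$, and
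$B_{ab}\lambda_a\tau_b=\operatorname{tr}B-2B$ for any symmetric matrix $B$.

By unique continuation, $\nu=\psi/\rho$ is defined almost everywhere. Let $q$ be
the squared norm of the component of $\Psi$ in $\C^2\otimes\nu$. In a basis of
$V_+$ whose first vector is $\Phi/|\Phi|$, this is the off-diagonal component,
half of which contributes to $\xi$. Thus $|\xi|^2\geq\frac12\rho q$.

We first prove LeBrun's estimate with a remainder. The Dirac equation gives
$\nabla_j\Omega_{jk}=2\im\xi_k$. Since $\psi_a\tau_a=2\Phi\Phi^*-\rho$, we also have
\begin{align*}
\Omega_{jk}\nabla_j\im\xi_k
&=\tfrac12\Omega_{jk}\im\langle R_{jk}\Phi,\Phi\rangle
+\langle\psi_a\lambda_a\Psi,\Psi\rangle\\
&=\rho^3-\rho^2+W(\psi,\psi)+2|\xi|^2-\rho f\ .
\end{align*}
Together with~\eqref{eq:W}, this shows that
$Z_j=\rho\re\xi_j+\Omega_{jk}\im\xi_k$ satisfies
$$
\dv Z=4|\xi|^2+2\rho^3-4\rho^2+W(\psi,\psi)\ .
$$
For $t>0$, integration by parts gives
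$$
\int\frac{\dv Z}{\rho+t}\leq\int\frac{2|\re\xi|\,(|\re\xi|+|\im\xi|)}{\rho+t}
\leq\frac52\int\frac{|\xi|^2}{\rho+t}\ .
$$
Letting $t\to0$ we obtain
\begin{equation}\label{eq:LB}
\int2\rho^2-4\rho+\rho W(\nu,\nu)+\tfrac34q\leq0\ .
\end{equation}
Now write
$$
\rho=\tfrac94+u\ ,\qquad W=\tfrac14(1-3\,\nu\otimes\nu)+U\ ,\qquad w=U(\nu,\nu)\ .
$$
Then $|W|^2=\frac38-\frac32w+|U|^2$ and $w^2\leq\frac23|U|^2$.
Adding~\eqref{eq:LB} to the definition of $\delta$ yields
\begin{equation}\label{eq:rem}
\delta\geq\int\tfrac32|U|^2+u^2+uw+\tfrac34q+|G|^2
\geq\int|U|^2+\tfrac23u^2+\tfrac34q+|G|^2\ .
\end{equation}

Next we use that $R^0$ is divergence-free, which gives
$$
\int\langle R^0_{jk}\Psi_k,\Psi_j\rangle=\frac12\int\langle R^0_{jk}\Phi,R_{jk}\Phi\rangle\ .
$$
The integrand on the left is $\frac12\langle(1+2W)\Psi,\Psi\rangle$, and the
right-hand side is $\frac12\int\rho(3+|W|^2)-\rho^2+W(\psi,\psi)$.
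By~\eqref{eq:W} this means
$2\int\langle W\Psi,\Psi\rangle=\int\rho|W|^2+W(\psi,\psi)$. Substituting for $W$
and using~\eqref{eq:W} once more, we find
\begin{equation}\label{eq:key}
\frac98\int\rho=\int\tfrac32q+\rho|U|^2+\rho\left(\rho-\tfrac32\right)w
-2\langle U\Psi,\Psi\rangle\ .
\end{equation}

Suppose that $\delta\leq\frac1{400}$. By~\eqref{eq:rem} we then have
$\|U\|,\|G\|\leq\frac1{20}$ and $\|u\|\leq\frac1{16}$. To estimate the last term
in~\eqref{eq:key} we need to bound $\|f\|$. The Bochner formula for $\Psi$ is
$$
\|\nabla\Psi\|^2=\int\sum_{j<k}|R_{jk}\Phi|^2+\rho(3-\rho)^2+3f
+\langle R_{jk}\Psi_k,\Psi_j\rangle\ .
$$
The first term of the integrand equals
$\frac\rho2\left(|\rho\,\nu\otimes\nu-1+W|^2+|G|^2\right)$. The matrix occurring
here is $u\,\nu\otimes\nu+U$ plus a matrix with eigenvalues
$\frac34,-\frac34,-\frac34$, so the integral of this term is less than $4$. The
second term is at most $4$. The last one is at most
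$$
\left(\tfrac34+|U|\right)f+\tfrac12(\rho+|G|)f\leq\left(\tfrac94+|U|+\tfrac12|G|\right)f\ .
$$
Altogether $\|\nabla\Psi\|^2\leq20+\frac1{10}\|f\|$. On the other hand,
multiplying the first equation of~\eqref{eq:W} by $f$ and integrating gives
$$
\|f\|^2=\int f\rho(3-\rho)-\langle df,\re\xi\rangle
\leq\tfrac{81}{16}+2\sqrt3\,\|f\|\,\|\nabla\Psi\|\ .
$$
These two inequalities imply $\|f\|<17$. The right-hand side
of~\eqref{eq:key} is therefore at most
$3\delta+\frac92\cdot\frac1{20}+2\cdot\frac{17}{20}<2$. The left-hand side is at
least $\frac98(\frac94-\frac1{16})>2$. This is a contradiction.

Thus $\delta>\frac1{400}$. Since $\|W\|^2\leq\frac34+2\delta$ by~\eqref{eq:rem},
we have $\delta/(3+\|W\|^2)\geq\delta/(4+2\delta)>\frac1{2000}$, and the theorem
follows from~\eqref{eq:ratio}.
\end{proof}

We shall apply this estimate to manifolds built from the following pieces.

\begin{defn}
A closed oriented four-manifold $X$ is {\it admissible} if $\pi_1(X)=\Z$,
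$e(X)+\sigma(X)\equiv0\pmod4$, and for every $r\geq1$ the connected $2r$-fold
covering of $X$ has a symplectic form whose sign is reversed by the deck
transformation of order two.
\end{defn}

For $g\geq1$ let $X_g$ be the sum of $X$ and $S^2\times\Sigma_g$ along a
circle generating $\pi_1(X)$ and a circle $\{\mathrm{pt}\}\times\gamma$, where
$\gamma$ is a non-separating simple closed curve. Then
\begin{equation}\label{eq:Xg}
\pi_1(X_g)=\pi_1(\Sigma_g)\ ,\qquad e(X_g)=e(X)-4(g-1)\ ,\qquad\sigma(X_g)=\sigma(X)\ .
\end{equation}

\begin{prop}\label{p:cover}
Let $X$ be admissible, and let $N\to X_g$ be a connected regular covering of
finite degree $m$. For a suitable $\ell$, the pair $(N,\ell)$ has a real basic
class $c$ with $c^2=2m(2e(X)+3\sigma(X))$.
\end{prop}
\begin{proof}
Let $\Sigma'\to\Sigma_g$ be the corresponding covering of surfaces. The preimage
of $\gamma$ consists of curves $\gamma_1,\ldots,\gamma_p$, each of the same degree
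$r=m/p$. The manifold $N$ is obtained from $S^2\times\Sigma'$ by summing with a
copy of the $r$-fold covering of $X$ along each $\gamma_j$.

The relations among the $\gamma_j$ in $H_1(\Sigma';\Z_2)$ are generated by the
boundaries of the components of $\Sigma'$ cut along these curves. Such a
component covers $\Sigma_g$ cut along $\gamma$ with some degree $t$, and has
$2t/r$ boundary circles, where $r$ divides $t$. So every relation has an even
number of terms, and there is an $\ell$ with $\ell(\gamma_j)\neq0$ for all $j$.

Lemma~\ref{l:psc} applies to $S^2\times\Sigma'$, and Lemma~\ref{l:sympl} applies to
the other summands. Proposition~\ref{p:sum} gives a real $\Spc$-structure of
index zero and degree $2^p$ on $N$. Moreover,
$b_+^\ell(N)=\frac m2(e(X)+\sigma(X))$ and $\sigma(\tilde N)=2m\sigma(X)$. The value
of $c^2$ follows from~\eqref{eq:ind}.
\end{proof}

\begin{thm}\label{t:obs}
Let $X$ be admissible. If some finite covering of $X_g$ admits an Einstein
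metric, then
$$
2e(X_g)+3\sigma(X_g)\geq\frac{1000}{999}\cdot16(g-1)\ .
$$
\end{thm}
\begin{proof}
The Einstein metric lifts to a regular covering $N$ of some finite degree $m$.
By Proposition~\ref{p:cover}, the monopole equations have a solution for its
lift to $\tilde N$. Put $\kappa=2e(X_g)+3\sigma(X_g)$. By~\eqref{eq:Xg} the Chern
class of this solution has square $2m(\kappa+8(g-1))$, whereas
$2e(\tilde N)+3\sigma(\tilde N)=2m\kappa$. Theorem~\ref{t:est} gives
$8(g-1)\leq\frac{999}{2000}\kappa$.
\end{proof}

\section{Exotic smooth structures on K\"ahler--Einstein surfaces}\label{s:exotic}

The manifold $M_{g,k}$ defined in~\eqref{eq:M} is spin, and
\begin{equation}\label{eq:char}
e=8(g-1)+56k\ ,\qquad\sigma=-32k\ ,\qquad2e-3|\sigma|=16(g-1+k)\ .
\end{equation}
We begin with the smooth structure that carries an Einstein metric. Surface
groups are not known to be good in the sense of~\cite{FQ}, so we construct the
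required homeomorphism inside a simply connected piece. For this we use a special
case of Boyer's classification~\cite{Bo}, Theorem~0.7 and Proposition~0.8:

{\it Let $V$ and $V'$ be compact simply connected smooth spin four-manifolds with
isomorphic intersection forms, whose boundaries are connected and have
torsion-free first homology. Then every spin diffeomorphism
$\partial V\to\partial V'$ extends to a homeomorphism $V\to V'$.}

The assumption on the boundary means that each form is the sum of a unimodular
form and the zero form on the second homology of the boundary. This provides the
compatible isometry required in~\cite{Bo}. The remaining obstruction vanishes
because $V\cup-V'$ is spin.

\begin{prop}\label{p:KE}
For all $g\geq2$ and $k\geq1$, the manifold $M_{g,k}$ is homeomorphic to a complex
surface with ample canonical bundle.
\end{prop}
\begin{proof}
Let $p_0$, $p_1$ be binary forms of degree $2k$ whose product has simple zeros.
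Let $\varphi\colon\Sigma_g\to\C P^1$ be a hyperelliptic covering whose branch
points lie in a small disk not containing any of these zeros. The curve
$$
p_0(\varphi(z))\,x_0^8+p_1(\varphi(z))\,x_1^8=0
$$
in $\C P^1\times\Sigma_g$ is smooth. Let $S$ be the double covering branched along
it, formed with the line bundle $\cO(4)\boxtimes\varphi^*\cO(k)$. The canonical
bundle $K_S$ is the pullback of
$\cO(2)\boxtimes(K_{\Sigma_g}\otimes\varphi^*\cO(k))$. So it is ample, it has a
square root, and $K_S^2=16(g-1+k)$.

The projection $S\to\Sigma_g$ has a fiber $F$ of genus three and $8k$ singular
fibers. Each singular fiber consists of two rational curves meeting in a single
point. It follows that $e(S)$ and $\sigma(S)$ are as in~\eqref{eq:char}. The spin
structure induced on $F$ is given by the pullback of $\cO(1)$, which has two
independent holomorphic sections. Hence its Arf invariant vanishes~\cite{At},
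and it extends over a handlebody $H$ with $\partial H=F$.

The fibration is trivial over the preimage under $\varphi$ of the small disk. The
complement of this preimage consists of two disks, which we join by a band to
form a single disk $D$. Writing $\Sigma^\circ$ for the closure of the complement
of $D$, we have
$$
S=(F\times\Sigma^\circ)\cup V\ ,
$$
where $V$ is the part over $D$. Since the singular fibers are simply connected,
so is $V$. Its boundary is $F\times S^1$, and $b_2(V)=56k-5$, $\sigma(V)=-32k$.

The spin structure on $F\times\Sigma^\circ$ is a product, so it extends over
$H\times\Sigma^\circ$. Let $V_0$ be obtained from $H\times\partial\Sigma^\circ$ by
spin surgeries on four circles, representing generators $y_1,y_2,y_3$ of
$\pi_1(H)$ and the curve $\partial\Sigma^\circ$. Then $V_0$ is simply connected
with $b_2(V_0)=7=b_1(F\times S^1)$, so its intersection form is zero. By Boyer's
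theorem and the classification of even indefinite forms, $V$ is homeomorphic
relative to the boundary to
$$
V_0\ \#\ 2k\,K3\ \#\ 6(k-1)(S^2\times S^2)\ .
$$

It remains to identify $(F\times\Sigma^\circ)\cup V_0$. It bounds the spin
five-manifold obtained by attaching four two-handles to $H\times\Sigma^\circ$.
This is a handlebody with presentation
$$
\langle\,y_1,y_2,y_3,z_1,\ldots,z_{2g}\mid[y_i,z_j],\ y_i,\
[z_1,z_2]\cdots[z_{2g-1},z_{2g}]\,\rangle\ .
$$
The one-handles $y_i$ cancel against the corresponding two-handles, after which
the $6g$ relators $[y_i,z_j]$ are trivial. Homotopic links in a four-manifold are
isotopic, and the framings are determined by the spin structure. So the
handlebody is the boundary connected sum of $D^3\times\Sigma_g$ and $6g$ copies of
$S^2\times D^3$. Its boundary is $(S^2\times\Sigma_g)\#6g(S^2\times S^2)$, and
therefore $S$ is homeomorphic to $M_{g,k}$.
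\end{proof}

For the other smooth structures we use Gompf's symplectic sum~\cite{G} and the
knot surgery of Fintushel--Stern~\cite{FS}. A sum of spin manifolds along
surfaces with trivial normal bundles is spin for a suitable choice of
framing~\cite{G}, and we always make such a choice.

\begin{lem}\label{l:block}
For all $n,k\geq1$ there is a simply connected spin symplectic four-manifold $Y$
with $e=4n+48k$ and $\sigma=-32k$, containing disjoint Lagrangian tori
$T_1,T_2,T_3$ and disjoint spheres $S_1,S_2,S_3$, such that $S_i$ meets $T_i$
transversely in one point and misses the other two tori.
\end{lem}
\begin{proof}
The Kummer surface of $(\R^4/\Z^4,\,dx_1dx_2+dx_3dx_4)$ contains three disjoint
pairs, each consisting of a torus and a dual sphere; compare~\cite{G}. The tori
are generic translates of the $(x_1,x_2)$-, $(x_1,x_3)$- and $(x_2,x_3)$-planes.
The spheres come from the planes $\{x_1=x_2=0\}$, $\{x_1=\frac12,x_3=0\}$ and
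$\{x_2=x_3=\frac12\}$, capped off near the exceptional curves. The first torus
and sphere are symplectic, and the other two tori are Lagrangian. There is an
exceptional curve which meets the first sphere once and misses the other five
surfaces.

Perform knot surgery on the first torus with a fibered knot of genus $n$. The
first sphere becomes a symplectic surface of genus $n$ and self-intersection
$-2$. Resolving its intersection with a parallel copy of the torus gives a
symplectic surface of genus $n+1$ and self-intersection zero. Its complement is
simply connected because of the exceptional curve. The sum of two copies of this
homotopy $K3$ surface along these surfaces is simply connected, with $e=4n+48$
and $\sigma=-32$. It contains four Lagrangian tori with dual spheres. If $k>1$,
perturb the symplectic form near the fourth pair to make that torus symplectic,
and sum along it with the elliptic surface $E(4k-4)$.
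\end{proof}

For $h\geq1$ let $Y(h)$ be obtained from $Y$ by knot surgery on $T_3$ with a
fibered knot of genus $h$. Let $X(h)$ be the result of summing $Y(h)$ to itself
along $T_1$ and $T_2$. Because of the dual spheres, $X(h)$ has fundamental group
$\Z$. It is spin, and has the same Euler characteristic and signature as $Y$.

\begin{lem}\label{l:adm}
The manifold $X(h)$ is admissible. For every $g\geq1$ and a suitable $\ell$, the
manifold $X(h)_g$ has two real basic classes whose difference is not torsion and
is divisible by $4h$.
\end{lem}
\begin{proof}
We have $e+\sigma=4n+16k$. Orient $T_1$ and $T_2$ so that they are identified with
their orientations in the sum. Choose closed two-forms $\alpha_i$ on $Y$,
supported near $T_i\cup S_i$, which restrict to area forms of total area one on
the $T_i$. If $\omega$ is the symplectic form of $Y$ and $\epsilon$ is small, then
all three tori are symplectic for
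$$
\omega+\epsilon(\alpha_1\pm\alpha_2+\theta\alpha_3)\ ,\qquad\theta\in\{1,-1\}\ .
$$
The knot is fibered, so these forms induce symplectic forms $\omega_\pm$ on
$Y(h)$. The $2r$-fold covering of $X(h)$ is a cyclic sum of $2r$ copies of $Y(h)$,
with $T_2$ in each copy glued to $T_1$ in the next. Give the copies the forms
$$
\underbrace{\omega_+,\ldots,\omega_+}_{r-1},\ \omega_-,\
\underbrace{-\omega_+,\ldots,-\omega_+}_{r-1},\ -\omega_-\ .
$$
The signed areas of the tori match at every junction. The symplectic sum is a
local construction, so we can carry it out at $r$ consecutive junctions and
transport it to the others by the deck transformation of order two. The result
is an anti-invariant symplectic form. Thus $X(h)$ is admissible.

Now take $r=1$, and compare the two values of $\theta$. Outside the knot surgery
regions the two forms are close, so their real $\Spc$-structures agree there. The
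second homology of such a region is generated by the torus $T_3$. Knot surgery
adds $2hT_3$ to the canonical class, where $T_3$ is oriented by the symplectic
form~\cite{FS}, and this orientation changes with $\theta$. Hence the two real
basic classes constructed in Proposition~\ref{p:cover} differ by $4h$ times the
Poincar\'e dual of a signed sum of the two lifts of $T_3$. This class is not
torsion, since it has intersection number $\pm1$ with a lift of the closed
surface formed from $S_3$ and a Seifert surface.
\end{proof}

We can now prove the main result. A smooth four-manifold is called irreducible if
in each of its connected sum decompositions one summand is a homotopy sphere.

\begin{thm}\label{t:main}
Let $k\geq1$ and $g>1000k$. The spin topological manifold $M_{g,k}$ satisfies the
strict Hitchin--Thorpe inequality. It has a smooth structure supporting a
K\"ahler--Einstein metric. It also has infinitely many pairwise non-diffeomorphic
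irreducible smooth structures for which no finite covering supports an Einstein
metric.
\end{thm}
\begin{proof}
The strict inequality is contained in~\eqref{eq:char}. The surface of
Proposition~\ref{p:KE} has a K\"ahler--Einstein metric by the theorem of
Aubin~\cite{A} and Yau~\cite{Y}.

Take $n=3(g-1)+2k$ in Lemma~\ref{l:block}, and consider the manifolds $X(h)_g$.
Hambleton--Teichner~\cite{HT} proved that a closed oriented four-manifold with
fundamental group $\Z$ and $b_2-|\sigma|\geq6$ is homeomorphic to the connected sum
of $S^1\times S^3$ and a simply connected manifold. For $X(h)$ we have
$b_2-|\sigma|=4n+16k$. By Freedman's classification~\cite{FQ}, it is homeomorphic to
$$
(S^1\times S^3)\ \#\ 2k\,K3\ \#\ (2n+2k)(S^2\times S^2)\ ,
$$
and $2n+2k=6(g+k-1)$. A circle generating the fundamental group is topologically
isotopic to $S^1\times\{\mathrm{pt}\}$ in the first summand, with unique tubular
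neighbourhood~\cite{FQ}. Every homeomorphism of $S^1\times S^2$ extends over
$S^1\times D^3$. Therefore $X(h)_g$ is homeomorphic to $M_{g,k}$.

If a finite covering of $X(h)_g$ had an Einstein metric, then
Lemma~\ref{l:adm}, Theorem~\ref{t:obs} and~\eqref{eq:char} would give
$999(g-1+k)\geq1000(g-1)$. This says $g-1\leq999k$, contrary to our assumption.

A given smooth manifold has finitely many double coverings, each with finitely
many real basic classes. So there is a bound, depending only on the
diffeomorphism type, for the divisibility of non-torsion differences of such
classes. By Lemma~\ref{l:adm} these divisibilities are unbounded as
$h\to\infty$. Thus the $X(h)_g$ represent infinitely many diffeomorphism types.
They are irreducible by Proposition~\ref{p:irred} below.
\end{proof}

\begin{rem}
The manifolds $M_{g,k}$ are distinguished by their Euler characteristics and
signatures, and $\sigma/e=-4k/(g-1+7k)$. Allowing both orientations, every
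rational number $t$ with $0<|t|\leq\frac1{252}$ is therefore the ratio $\sigma/e$
of infinitely many of the manifolds in Theorem~\ref{t:main}.
\end{rem}

\begin{rem}
The real basic classes used in the proof satisfy
$$
\frac{c^2}{2e+3\sigma}=\frac32-\frac{k}{2(g-1+k)}\ .
$$
So the constant $\frac32$ does not exclude Einstein metrics on any of our
examples, and Theorem~\ref{t:est} cannot be dispensed with. A better constant
there would weaken the condition $g>1000k$. The excess of $c^2$ over
$2e+3\sigma$ is proportional to $b_1^\ell$, which is why the argument needs an
infinite fundamental group.
\end{rem}

\section{Irreducibility}\label{s:irred}

The manifolds $X(h)_g$ contain homologically essential spheres of
self-intersection zero. Nevertheless, their real basic classes prevent them from
splitting as connected sums.

\begin{prop}\label{p:irred}
Let $N$ be a closed spin four-manifold with $\pi_1(N)=\pi_1(\Sigma_g)$, $g\geq1$.
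If $(N,\ell)$ has a real basic class for some $\ell$, then $N$ is irreducible.
\end{prop}
\begin{proof}
Let $N=N_1\#N_2$. A surface group is not a non-trivial free product, so we may
assume that $N_2$ is simply connected. Suppose that it is not a homotopy sphere.
Its intersection form is even, so $b_2^+(N_2)>0$ by Donaldson's
theorem~\cite{D}.

Let $\fs$ be a real $\Spc$-structure of index zero. It is the sum of a real
$\Spc$-structure $\fs_1$ on $N_1$ and an ordinary one on $N_2$, whose moduli space
has some expected dimension $d$. From~\eqref{eq:ind} we obtain
$$
0=\ind(\fs_1)+d+1\ .
$$
We claim that for generic choices one of the summands has no solutions.

If $d<0$, this holds for $N_2$, because $b_2^+(N_2)>0$. Otherwise
$\ind(\fs_1)<0$. We show that then $b_+^\ell(N_1)>0$. Nakamura~\cite{N1} proved
that if $\ell\neq0$ and $\ell^2=0$, then a definite intersection form with
coefficients in $\Z_\ell$ is diagonalizable. Here $\ell^2=0$ since $\ell$ has an
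integral lift, and the form is even since $N_1$ is spin. So $b_+^\ell(N_1)=0$ would
imply $H^2(N_1;\ell)=0$, and hence $\ind(\fs_1)=0$, which is not the case. Thus
$b_+^\ell(N_1)>0$, and for generic $\eta$ there are no reducible real solutions on
$N_1$. For generic $\eta$ and $A_0$ the irreducible zeros of $\mu$ are regular, and
so there are none, as the index is negative. This proves the claim.

The perturbations and the forms $\beta_j$ can be chosen to vanish near the points
where the connected sum is formed. Now pinch the neck. By the compactness
argument in the usual vanishing theorem for connected sums~\cite{Wi,KMT}, applied
on $\tilde N$, a sequence of zeros of $\mu$ would yield an ordinary solution on
$N_2$ and a real solution on $N_1$. The condition $h(a)=0$ passes to the limit,
because it is unaffected by adding exact forms to $a$. This contradicts the
claim. So $\mu$ has no zeros when the neck is thin enough, and $\deg(\fs)=0$. As
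$\fs$ was arbitrary, there is no real basic class, contrary to the hypothesis.
\end{proof}

\end{document}
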